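\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline\Omega}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title{\sc The uniqueness threshold for a singular anisotropic elliptic problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the positive solutions of
$\sum_{i=1}^N u^{a_i}u_{x_ix_i}+p(x)=0$ that vanish on the boundary of a
bounded domain $\Om\subset\RR^N$, which is smooth or convex. Here $a_i\ge0$
and $p$ is positive and H\"older continuous on $\Omb$. We prove that the
solution is unique for every such $p$ if and only if
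$\max a_i-\min a_i\le1$. Beyond this threshold, every such domain carries a
smooth weight $p$ for which there are at least three solutions. The uniqueness
part relies on a comparison inequality for the operators
${\rm tr}(A(u)D^2u)$ with $A^{-1}$ concave.
\end{abstract}

\section{Introduction}

Let $\Om$ be a bounded domain of $\RR^N$, $N\ge2$. The subject of this paper
is the number of solutions of the quasilinear problem
$$
\left\{\begin{array}{ll}
\displaystyle \sum_{i=1}^N u^{a_i}\pa_{ii}u+p(x)=0 &\mbox{in }\Om,\\[2pt]
u>0&\mbox{in }\Om,\\
u=0&\mbox{on }\pa\Om.
\end{array}\right.\eqno(P)
$$
Solutions are always classical, that is, they lie in $C^2(\Om)\cap C(\Omb)$.
We write $\LL u=\sum_i u^{a_i}\pa_{ii}u$ and $d(x)={\rm dist}(x,\pa\Om)$.
Unless a statement says otherwise, our hypotheses are the following.
\begin{itemize}
\item The exponents are labeled so that $a:=a_1\ge a_2\ge\dots\ge a_N=:b\ge0$.
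\item The weight $p$ is positive and H\"older continuous on $\Omb$.
\item The domain $\Om$ is convex or has $C^\infty$ boundary. In both cases it
satisfies the uniform exterior ball condition:

\smallskip
$(E)$\quad there is $R>0$ such that each point of $\pa\Om$ lies on the
boundary of an open ball of radius $R$ disjoint from $\Om$.
\end{itemize}

Equations whose ellipticity degenerates with the unknown, at different rates in
different directions, occur in transonic flow; see \v Cani\'c and Keyfitz
\cite{ck}. Choi, Lazer and McKenna \cite{clm} introduced the model
\begin{equation}\label{planar}
u^au_{xx}+u^bu_{yy}+p(x,y)=0
\end{equation}
and solved the Dirichlet problem in smooth convex planar domains. Choi and
McKenna \cite{cm} obtained classical solutions of $(P)$ in convex domains of any
dimension, and weak solutions in nonconvex ones. Sources depending on $u$ were
treated by Kim \cite{kim}.

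If $a=b$, the equation is $-\Delta u=p(x)u^{-a}$, which is covered by the work
of Crandall, Rabinowitz and Tartar \cite{crt}. Uniqueness then follows from the
maximum principle. If $a>b$, the dependence of the leading coefficients on $u$
cannot be divided out. An example of Meyers \cite{mey} shows that there is no
general comparison principle for quasilinear equations with such a dependence.
The results closest to ours are those of Reichel \cite{rei} and of Hill, Moore
and Reichel \cite{hmr}. They use Serrin's sweeping principle, and they give
uniqueness under geometric conditions on $\Om$ and a monotonicity condition on
$p$. See also C\^\i rstea and R\u adulescu \cite{cr} for conditional
uniqueness results for problems of this type. As far as we know, uniqueness for
general $\Om$ and $p$ has been neither proved nor disproved for any choice of
exponents with $a>b$.

We decide this question for all exponents and in all dimensions.
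{\it For every $\Om$ as above, problem $(P)$ has exactly one solution for each
weight $p$ if and only if}
\begin{equation}\label{gap}
a-b\le1 .
\end{equation}
Under \eqref{gap} we prove a comparison principle (Theorem \ref{tuniq}). If in
addition $a\le2$, it holds in any bounded open set and for any positive,
continuous and integrable weight. When \eqref{gap} fails, we construct a smooth
positive weight, constant near $\pa\Om$, for which $(P)$ has three ordered
solutions (Theorem \ref{tmult}). This happens even when $\Om$ is a ball.

The role of \eqref{gap} is that, after division by a power of $u$, the
coefficient matrix of $\LL$ has a concave inverse. For all operators with this
property, we show that the square of the positive part of the difference of two
solutions is a suitable test function. For scalar coefficients of power type,
the sign of the resulting quadratic form is a special case of the contraction
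estimates of Chmaycem, Jazar and Monneau \cite{cjm} for fast diffusion. When
the exponents are large, solutions may have infinite energy and the boundary
terms have to be estimated precisely. We do so by a weighted estimate in the
manner of Agmon \cite{ag}, together with a barrier. The barrier is a
one-dimensional profile composed with a function vanishing at the boundary, a
device used for semilinear singular problems in \cite{crt} and
\cite[Section 3]{dgr}.

The threshold can also be seen on separated solutions. With $c=a-b$, the
product $X(x)Y(y)$ solves \eqref{planar} with $p=0$ if $X''=X^{1-c}$ and
$-Y''=Y^{1+c}$. The linearization of the first equation is
$W''+(c-1)X^{-c}W=0$, and it has no positive solution on $\RR$ when $c>1$. Our
examples are obtained by inserting an unstable profile of this kind along a
cross-section of $\Om$.

Section 2 contains the existence theory and the pointwise bounds that we need.
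Section 3 is devoted to comparison and uniqueness under \eqref{gap}. In
Section 4 we construct multiple solutions when \eqref{gap} fails, and we close
with the planar equation \eqref{planar}.

\section{The problem $(P)$ with arbitrary exponents}

Let $v\in C(\Omb)$ be positive and locally Lipschitz in $\Om$. We call $v$ a
{\it sub-solution} if $\LL\varphi(x)+p(x)\ge0$ whenever a $C^2$ function
$\varphi$ touches $v$ from above at $x\in\Om$. {\it Super-solutions} are defined
by touching from below and reversing the inequality. For $C^2$ functions these
are the usual notions.

Existence in convex domains is due to \cite{clm,cm}. We need the following form
of the result, which we prove by the usual truncation method.

\begin{theorem}\label{texist}
Problem $(P)$ has a solution. Moreover:
\begin{enumerate}
\item[{\rm(i)}] if $\underline u$ is a sub-solution vanishing on $\pa\Om$,
there is a solution $u\ge\underline u$;
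\item[{\rm(ii)}] if $\overline u$ is a super-solution, there is a solution
$u\le\overline u$.
\end{enumerate}
\end{theorem}

Since no comparison principle is available in general, barriers will be used
through the next observation.

\begin{lem}\label{ltouch}
Let $u>0$ and $\psi$ be $C^2$ near a point $x$ at which $\LL u+p\ge0$. Put
$t=u(x)$, and let $\rho$ be $C^2$ near $t$ with $\rho'=1/S>0$. If
$\rho(u)-\psi$ has a local maximum at $x$, then at this point
\begin{equation}\label{touch}
-S(t)S'(t)\sum_i t^{a_i}(\pa_i\psi)^2\le p(x)+S(t)\sum_i t^{a_i}\pa_{ii}\psi .
\end{equation}
\end{lem}

\begin{proof}
At $x$ we have $\pa_iu=S\pa_i\psi$ and
$\rho'\pa_{ii}u+\rho''(\pa_iu)^2\le\pa_{ii}\psi$. Multiply by $St^{a_i}$, sum
over $i$, and use $S^3\rho''=-SS'$.
\end{proof}

\begin{proof}[Proof of the theorem]
{\it Step 1: An ordered pair.}
For large $M$, the function $M-\|p\|_\infty x_N^2$ is a super-solution and lies
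above any given sub-solution. Conversely, let a super-solution $\overline u$ be
given. Take a locally finite partition of unity
$(\zeta_j)\subset C_c^\infty(\Om)$ and put $\underline u=\sum_j\ep_j\zeta_j$.
If the $\ep_j>0$ are small enough, then
$\underline u\le\min\{1,d,\overline u\}$ and
$\sum_i|\pa_{ii}\underline u|\le\min p$, so $\underline u$ is a sub-solution.
It therefore suffices to find a solution between a sub-solution $\underline u$
vanishing on $\pa\Om$ and a super-solution $\overline u\ge\underline u$.

\smallskip\noindent{\it Step 2: Approximate problems.}
Let $\Om_k\Subset\Om$ be smooth domains that exhaust $\Om$, and set
$\Pi(x,t)=\max\{\underline u(x),\min\{t,\overline u(x)\}\}$. For
$v\in C(\overline\Om_k)$, the linear problem
$$
\sum_i\Pi(x,v)^{a_i}\pa_{ii}u+p=0\ \mbox{ in }\Om_k,\qquad
u=\underline u\ \mbox{ on }\pa\Om_k
$$
has a unique solution in $W^{2,N}_{\rm loc}(\Om_k)\cap C(\overline\Om_k)$
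\cite[Corollary 9.18]{gt}. The ellipticity constants do not depend on $v$.
Hence this solution satisfies a global H\"older bound and interior $W^{2,N}$
bounds that do not depend on $v$ \cite[Theorems 9.1, 9.11 and Corollary
9.29]{gt}. It follows that $v\mapsto u$ is continuous on $C(\overline\Om_k)$ and
has relatively compact range. Schauder's theorem gives a fixed point $u_k$. The
coefficients are then H\"older continuous, so $u_k\in C^2(\Om_k)$.

Suppose that $u_k>\overline u$ somewhere. For small $\tau>0$, the function
$u_k+\tau|x|^2-\overline u$ has an interior maximum at a point where
$u_k>\overline u$. There, $\varphi=u_k+\tau|x|^2-{\rm const}$ touches
$\overline u$ from below, and $\LL\varphi+p=2\tau\sum_i\overline u^{\,a_i}>0$.
This is impossible, so $u_k\le\overline u$. In the same way
$u_k\ge\underline u$. Thus $\LL u_k+p=0$ in $\Om_k$. By the interior H\"older
and Schauder estimates, a subsequence converges in $C^2_{\rm loc}(\Om)$ to a
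function $u$ with $\LL u+p=0$ and $\underline u\le u\le\overline u$.

\smallskip\noindent{\it Step 3: The boundary condition.}
Let $B_R(x_*)$ be an exterior ball at $x_0\in\pa\Om$ and let
$\psi=|x-x_*|^2-R^2$. Then $\psi\ge0$ and $|\nabla\psi|\ge2R$ in $\Om$. Fix
$T>\sup\overline u$ and $\ell\in(0,T)$, and put
$$
S(t)=e^{M(T-t)},\qquad \rho(t)=\int_\ell^t\frac{ds}{S(s)} .
$$
For large $k$ we have $u_k<\ell$ on $\pa\Om_k$. A positive maximum of
$\rho(u_k)-\psi$ would therefore be interior, with $t=u_k\in(\ell,T)$, and
\eqref{touch} would give
$$
4R^2MS^2\min_i\ell^{a_i}\le\|p\|_\infty+2S\sum_iT^{a_i}.
$$
Since $S\ge1$, this fails for a large $M$ that does not depend on $k$. Hence
$\rho(u)\le\psi$ in $\Om$, and $\limsup_{x\to x_0}u(x)\le\ell$. It remains to
let $\ell\to0$.
\end{proof}

The following bounds will be used in both of the remaining sections.

\begin{lem}\label{lbounds}
Let $\Om$ be any bounded open set. There are $k_1,k_2>0$, depending only on
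$\Om$ and $b$, with the following properties. Let $0<\ep\le1$ and let
$u\in C^2(\Om)\cap C(\Omb)$ be positive in $\Om$.
\begin{enumerate}
\item[{\rm(i)}] If $\LL u+\ep\le0$, then $u\ge k_1(\ep d^2)^{1/(1+b)}$.
\item[{\rm(ii)}] If $\LL u+\ep\ge0$ and $u=0$ on $\pa\Om$, then
$u\le k_2\,\ep^{1/(1+b)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $x_0\in\Om$, $r=d(x_0)$ and $\tau=k_1(\ep r^2)^{1/(1+b)}$. We choose
$k_1$ so small that $2Nk_1^{1+b}<1$ and $\tau\le1$ for all $x_0$. If
$u(x_0)<\tau$, then $u-\tau(1-|x-x_0|^2/r^2)$ has a negative minimum inside
$B_r(x_0)$. At that point $u<\tau$ and $\pa_{ii}u\ge-2\tau/r^2$. This yields
the contradiction $\ep\le-\LL u\le2N\tau^{1+b}/r^2<\ep$.

(ii) Take $\rho(t)=t^{1+b}/(1+b)$ and $\psi=-\ep x_N^2$, so that
$S(t)=t^{-b}$. At an interior maximum of $\rho(u)-\psi$, inequality
\eqref{touch} would give $0\le\ep-2\ep$. Hence
$\rho(u)\le\ep\sup_\Om x_N^2$.
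\end{proof}

\section{The problem $(P)$ with $a-b\le1$}

Throughout this section we use the truncations
$$
h_\ep(t)=\min\{1,(t/\ep-1)^+\},\qquad \ep>0 .
$$

\subsection{A comparison result}

Let $I\subset\RR$ be an open interval, and let $A$ be a $C^1$ map from $I$ to
the positive definite symmetric $N\times N$ matrices. Put $G=A^{-1}$ and
$\cA u={\rm tr}(A(u)D^2u)$. We assume that

\medskip
\noindent$(A)$\qquad the function $t\mapsto G(t)\xi\cdot\xi$ is concave on $I$,
for every $\xi\in\RR^N$.

\begin{theorem}\label{tcomp}
Assume $(A)$. Let $\Om$ be any bounded open set and let $f(x,t)$ be
nonincreasing in $t$. Let $u,v:\Omb\to I$ belong to $C^2(\Om)\cap C(\Omb)$ and
have bounded gradients. If
$$
\cA u+f(x,u)\ge0\ge\cA v+f(x,v)\ \mbox{ in }\Om,\qquad u\le v\ \mbox{ on }\pa\Om,
$$
then $u\le v$ in $\Om$.
\end{theorem}

The theorem does not apply directly to $(P)$, which degenerates on $\pa\Om$.
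What we shall use for $(P)$ is the local inequality behind it.

\begin{lem}\label{lkey}
Assume $(A)$. For $u,v\in C^2(\Om;I)$ put $w=(u-v)^+$ and
$Z=A(u)\nabla u-A(v)\nabla v$. For every Lipschitz function $\chi$ with compact
support in $\Om$,
\begin{equation}\label{key}
\int_\Om\chi^2\big[w^2(\cA u-\cA v)+w\,G(v)Z\cdot Z\big]dx
\le\int_\Om w^3A(u)\nabla\chi\cdot\nabla\chi\,dx .
\end{equation}
\end{lem}

\begin{proof}
Write $\xi=A(u)\nabla u$ and $\eta=A(v)\nabla v$, so that $Z=\xi-\eta$. Since
$A'=-AG'A$,
$$
{\rm div}\,Z=\cA u-\cA v-G'(u)\xi\cdot\xi+G'(v)\eta\cdot\eta .
$$
On the set $\{w>0\}$ we have $\nabla w=G(u)\xi-G(v)\eta$. On the same set,
$(A)$ gives the matrix inequalities
$$
wG'(u)\le G(u)-G(v)\le wG'(v).
$$
Therefore
\begin{align*}
{\rm div}(w^2Z)-w^2(\cA u-\cA v)
&\ge w\Big[2\big(G(u)\xi-G(v)\eta\big)\cdot(\xi-\eta)\\
&\qquad-\big(G(u)-G(v)\big)\xi\cdot\xi+\big(G(u)-G(v)\big)\eta\cdot\eta\Big]\\
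&=w\,\big(G(u)+G(v)\big)Z\cdot Z .
\end{align*}
The field $w^2Z$ is $C^1$ in $\Om$, and both sides vanish where $w=0$. We
multiply by $\chi^2$ and integrate by parts. Then \eqref{key} follows from
$$
-2w^2\chi\,Z\cdot\nabla\chi\le w\chi^2G(u)Z\cdot Z+w^3A(u)\nabla\chi\cdot\nabla\chi .
$$
\end{proof}

\begin{proof}[Proof of the theorem]
We have $\cA u\ge\cA v$ on $\{w>0\}$. The function $\chi=h_\ep(w)$ has compact
support, and with this choice the right-hand side of \eqref{key} is $O(\ep)$.
Letting $\ep\to0$ gives $Z=0$ on $\{w>0\}$. Thus
$A(u)\nabla w=(A(v)-A(u))\nabla v$ on this set, so $|\nabla\log w|$ is bounded
there. If the set were not empty, we would reach a contradiction along a
segment joining one of its points to a nearest point of its boundary, where
$w=0$.
\end{proof}

\subsection{Uniqueness results for $(P)$}

The next theorem makes no assumption on the gradients near the boundary.

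\begin{theorem}\label{tuniq}
Let $a-b\le1$ and let $\Om$ be a bounded open set. Assume one of the following.
\begin{enumerate}
\item[{\rm(i)}] $a\le2$, and $p\in C(\Om)\cap L^1(\Om)$ is positive in $\Om$.
\item[{\rm(ii)}] $a>2$, $\Om$ satisfies $(E)$, and $p$ is continuous and
positive on $\Omb$.
\end{enumerate}
Let $u,v\in C^2(\Om)\cap C(\Omb)$ be positive in $\Om$, with
$$
\LL u+p\ge0\ge\LL v+p\ \mbox{ in }\Om,\qquad u=0\ \mbox{ on }\pa\Om .
$$
Then $u\le v$ in $\Om$.
\end{theorem}

Under our standing hypotheses, Theorems \ref{texist} and \ref{tuniq} give:

\begin{corollary}\label{cuniq}
If $a-b\le1$, then $(P)$ has exactly one solution. This solution is
nondecreasing with respect to $p$ and to $\Om$.
\end{corollary}

\begin{proof}[Proof of the theorem]
Put $\beta=(a-1)^+$. By \eqref{gap}, $\beta\le a_i\le\beta+1$ for all $i$.
Hence $G(t)={\rm diag}(t^{\beta+1-a_i})$ satisfies $(A)$ on $(0,\infty)$, and
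the corresponding operator is $\cA u=u^{-\beta-1}\LL u$. With $w=(u-v)^+$, we
have on $\{w>0\}$
$$
\cA u-\cA v\ge p\,(v^{-\beta-1}-u^{-\beta-1})\ge(\beta+1)\,p\,u^{-\beta-2}w .
$$
Thus Lemma \ref{lkey} gives, for every compactly supported Lipschitz $\chi$,
\begin{equation}\label{cacc}
(\beta+1)\int_\Om\frac{w^3}{u^{\beta+2}}\,p\,\chi^2dx
\le\int_\Om\frac{w^3}{u^{\beta+2}}\sum_iu^{a_i+1}(\pa_i\chi)^2dx=:J(\chi).
\end{equation}
Note also that $0\le w\le u$.

\medskip
(i) Here $\beta\le1$. We multiply $-\LL u\le p$ by $h_\ep(u)$, which has compact
support, and integrate by parts. Since
$(t^{a_i}h_\ep)'\ge t^{a_i}h_\ep'$, we obtain
$$
\int_{\{\ep<u<2\ep\}}\sum_iu^{a_i}(\pa_iu)^2dx\le\ep\|p\|_{L^1}.
$$
For $\ep\le1/2$ we have $u^{2-\beta}\le2\ep$ on this set, so
$$
J(h_\ep(u))\le\ep^{-2}\int_{\{\ep<u<2\ep\}}u^{2-\beta}\sum_iu^{a_i}(\pa_iu)^2dx
\le2\|p\|_{L^1}.
$$
Now let $\chi_n=\frac1n\sum_{k=n+1}^{2n}h_{2^{-k}}(u)$. The gradients of the
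summands live on disjoint sets, so $J(\chi_n)\le2\|p\|_{L^1}/n$. Moreover,
$\chi_n=1$ on $\{u\ge2^{-n}\}$. Letting $n\to\infty$ in \eqref{cacc}, we find
$w=0$.

\medskip
(ii) Here $\beta>1$. We shall take for $\chi$ a power of $d$ and absorb
$J(\chi)$ in the left-hand side of \eqref{cacc}. This requires a boundary
estimate with an explicit constant.

\begin{lem}\label{lbdry}
Let $K=(\beta+2)^2/(\beta-1)$. For every $K'>K$ there is $r_0>0$ such that
\begin{equation}\label{bdry}
\sum_iu^{a_i+1}(\pa_id)^2\le K'p\,d^2\qquad\mbox{a.e. in }\{d<r_0\}.
\end{equation}
\end{lem}

\begin{proof}
Fix $T>\sup u$. Let $x_0\in\pa\Om$, let $B_R(x_0-R\nu)$ be an exterior ball at
$x_0$, with $|\nu|=1$, and put $p_0=p(x_0)$. All constants below are independent
of $x_0$ and $\nu$.

\smallskip\noindent{\it Step 1: A one-dimensional profile.}
Let $\gamma(t)=\sum_i\nu_i^2t^{a_i}$. Since $\beta\le a_i\le\beta+1$, there is
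$C_0$ such that
\begin{equation}\label{gam}
\gamma(t)\le C_0t^\beta,\qquad \sum_it^{a_i}\le C_0\frac{\gamma(t)}t
\qquad\mbox{for }0<t\le T.
\end{equation}
Define
$$
\rho_0(t)=\Big(\frac{t\gamma(t)}{Kp_0}\Big)^{1/2},\qquad S_0=\frac1{\rho_0'},
\qquad\mu(t)=1+\frac{t\gamma'(t)}{\gamma(t)} .
$$
The numbers $\mu-1$ and $t\mu'$ are the mean and the variance of the $a_i$ for
the weights $\nu_i^2t^{a_i}/\gamma$. Hence $\beta+1\le\mu\le\beta+2$ and
$\mu'\ge0$. From $\rho_0'=\mu\rho_0/(2t)$ we get
$$
S_0^2=\frac{4Kp_0\,t}{\mu^2\gamma},\qquad
\frac{t(S_0^2)'}{S_0^2}=2-\mu-\frac{2t\mu'}\mu\le2-\mu<0 .
$$
Consequently, on $(0,T]$,
\begin{equation}\label{S0}
-\gamma S_0S_0'\ge2Kp_0\frac{\mu-2}{\mu^2}\ge2p_0,\qquad
S_0(t)\ge C^{-1}t^{(1-\beta)/2}.
\end{equation}

\smallskip\noindent{\it Step 2: The barrier.}
Let $\Lambda=1+1/(2R)$ and $\psi(x)=\nu\cdot(x-x_0)+\Lambda|x-x_0|^2$. By the
exterior ball condition, $\psi\ge|x-x_0|^2$ on $\Omb$. For $M>0$ and
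$0<t\le T$ set
$$
S(t)=S_0(t)+M+3\Lambda C_0\log\frac Tt,\qquad
\rho(t)=\int_0^t\frac{ds}{S(s)}\le\frac tM .
$$
We claim that, for a large $M$ independent of $x_0$ and $\nu$,
\begin{equation}\label{barrier}
\rho(u)\le\psi\qquad\mbox{in }\Om .
\end{equation}
Otherwise $\rho(u)-\psi$ has a positive maximum at some $x\in\Om$. With
$t=u(x)$ we then have $|x-x_0|^2\le\psi(x)<t/M$. Since
$\nabla\psi=\nu+2\Lambda(x-x_0)$, \eqref{gam} gives
$$
\sum_it^{a_i}(\pa_i\psi-\nu_i)^2\le\frac{4\Lambda^2C_0}M\,\gamma(t).
$$
For large $M$ it follows that $\sum_it^{a_i}(\pa_i\psi)^2\ge\frac34\gamma(t)$.
Since $|x-x_0|^2<T/M$, we may also assume that $p(x)<\frac32p_0$. Using
$S\ge S_0$, $S_0'<0$ and \eqref{S0}, we find that the left-hand side of
\eqref{touch} is at least
$$
\frac34\gamma S\Big(-S_0'+\frac{3\Lambda C_0}t\Big)
\ge\frac32p_0+\frac94\Lambda C_0\frac{\gamma S}t .
$$
By \eqref{gam}, the right-hand side of \eqref{touch} is less than
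$\frac32p_0+2\Lambda C_0\gamma S/t$. This contradiction proves \eqref{barrier}.

\smallskip\noindent{\it Step 3: Conclusion.}
Let $d$ be differentiable at $x\in\Om$, and let $x_0$ be the nearest boundary
point. The ball $B_{d(x)}(x)$ and the exterior ball at $x_0$ are disjoint and
touch at $x_0$. Hence $x=x_0+d(x)\nu$ and $\nabla d(x)=\nu$. By
\eqref{barrier},
$$
\rho(u(x))\le d(x)+\Lambda d(x)^2 .
$$
As $\beta>1$, the second inequality in \eqref{S0} shows that $S/S_0\to1$ as
$t\to0$, uniformly in $x_0$ and $\nu$. The same then holds for $\rho/\rho_0$.
Also, $u(x)\to0$ and $p(x)/p_0\to1$ uniformly as $d(x)\to0$. Therefore
$$
u\,\gamma(u)=Kp_0\,\rho_0(u)^2\le(K+o(1))\,p\,d^2\qquad\mbox{at }x,
$$
which is \eqref{bdry}.
\end{proof}

We return to the proof of (ii). Let $m=(\beta-1)/(\beta+1)$. Since
$$
(\beta-1)(\beta+2)^2=\beta^3+3\beta^2-4<(\beta+1)^3,
$$
we have $m^2K<\beta+1$. Fix $K'>K$ with $m^2K'<\beta+1$, and take $r_0$ from
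Lemma \ref{lbdry}. By Lemma \ref{lbounds}(i) and $b\ge\beta$, we have
$v\ge C^{-1}d^{2/(1+\beta)}$. As $u>v$ on $\{w>0\}$, it follows that
\begin{equation}\label{size}
w^3u^{-\beta-2}\le v^{1-\beta}\le Cd^{-2m}\qquad\mbox{in }\Om .
\end{equation}
For $2\ep<r_0$ take $\chi=\min\{d,r_0\}^mh_\ep(d)$. By \eqref{bdry}, almost
everywhere,
$$
\sum_iu^{a_i+1}(\pa_i\chi)^2\le
\begin{cases}m^2K'p\,\chi^2&\mbox{in }\{d>2\ep\},\\
Cd^{2m}&\mbox{in }\{d\le2\ep\},\end{cases}
$$
with $C$ independent of $\ep$. Inserting this and \eqref{size} in \eqref{cacc},
we obtain
$$
(\beta+1-m^2K')\int_{\{d>2\ep\}}\frac{w^3}{u^{\beta+2}}\,p\,\min\{d,r_0\}^{2m}dx
\le C\,\big|\{x\in\Om:\ d(x)\le2\ep\}\big| .
$$
The right-hand side tends to zero with $\ep$. Hence $w=0$.
\end{proof}

\section{The problem $(P)$ with $a-b>1$}

\subsection{A nonuniqueness result}

\begin{theorem}\label{tmult}
Let $a-b>1$, and let $\Om$ be any bounded domain that is convex or has
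$C^\infty$ boundary. There is a weight $p\in C^\infty(\Omb)$, positive on $\Omb$
and constant near $\pa\Om$, for which $(P)$ has three distinct solutions
$u_-\le U\le u_+$.
\end{theorem}

Together with Corollary \ref{cuniq}, this gives the characterization announced
in the Introduction.

\begin{corollary}\label{cmain}
Fix $\Om$ and the exponents. Problem $(P)$ has a unique solution for every
positive H\"older continuous $p$ on $\Omb$ if and only if $a-b\le1$.
\end{corollary}

\begin{proof}[Proof of the theorem]
Put $c=a-b>1$, and let $n$ be the number of indices $i$ with $a_i=b$. We write
$x=(s,z,y)$, where $s=x_1$, the variable $y\in\RR^n$ consists of the last $n$
coordinates, and $z=(x_j)_{1<j\le N-n}$. If $n=N-1$, everything involving $z$ is
to be omitted.

\medskip\noindent{\it Step 1: A profile on a cross-section.}
After a translation we may assume that $\omega=\{y:\ (0,0,y)\in\Om\}$ contains
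the origin, has Lipschitz boundary, and satisfies
\begin{equation}\label{slice}
\{y:\ (0,0,y)\in\Omb\}=\overline\omega .
\end{equation}
Indeed, if $\Om$ is convex, any section through an interior point will do. If
$\Om$ is smooth, Sard's theorem for the projection
$\pa\Om\ni x\mapsto(s,z)$ provides a section that meets $\Om$ and is transversal
to $\pa\Om$.

\begin{lem}\label{lY}
There are a smooth positive function $Y$, defined near $\overline\omega$, and a
function $\varphi\in C_c^\infty(\omega)$ such that
\begin{equation}\label{Y1}
-\Delta Y>Y^{1+c}\qquad\mbox{on }\overline\omega
\end{equation}
and
\begin{equation}\label{Y2}
\int_\omega|\nabla\varphi|^2dy<\int_\omega V\varphi^2dy,\qquad\mbox{where }
V=aY^c+b\,\frac{\Delta Y}Y .
\end{equation}
\end{lem}

\begin{proof}
It is enough to obtain \eqref{Y1} with $\ge$ in place of $>$, since we may then
multiply $Y$ by a constant slightly less than $1$. The set $\omega$ has finitely
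many components, with disjoint closures. They can be treated separately, so we
assume that $\omega$ is connected.

{\sc Case $(n-2)c<4$.} The exponent $q=c+2$ is subcritical for $H^1$. Let
$\omega_k=\{y:\ {\rm dist}(y,\omega)<1/k\}$ and
$$
\Sigma_k=\min\Big\{\int|\nabla v|^2:\ v\in H_0^1(\omega_k),\ \|v\|_{L^q}=1\Big\}.
$$
Since $\omega\subset\omega_k\subset\omega_1$, these numbers lie between two
positive constants. Let $Y_k$ be a nonnegative minimizer multiplied by
$\Sigma_k^{1/c}$. Then $Y_k$ is smooth and positive in $\omega_k$, and
$$
-\Delta Y_k=Y_k^{1+c},\qquad\int|\nabla Y_k|^2=\int Y_k^q=\Sigma_k^{q/c}.
$$
Extend $Y_k$ by zero. A subsequence converges to some $Y_*\ne0$, weakly in
$H^1(\RR^n)$ and strongly in $L^q$. The limit vanishes outside
$\overline\omega$, and $\omega$ is Lipschitz, so $Y_*\in H_0^1(\omega)$. Because
$c>1$,
$$
\int|\nabla Y_*|^2\le\int Y_*^q<c\int Y_*^c\,Y_*^2 .
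$$
By density, some $\varphi\in C_c^\infty(\omega)$ satisfies
$\int|\nabla\varphi|^2<c\int Y_*^c\varphi^2$. The same inequality holds with
$Y_k$ in place of $Y_*$ for a large $k$. We take $Y=Y_k$, for which $V=cY^c$.

{\sc Case $(n-2)c\ge4$.} Here $n\ge3$. Place the origin in $\omega$, and put
$$
l=\min\{n,6\},\qquad r^2=y_1^2+\dots+y_l^2,\qquad\alpha=\frac2c,\qquad
H=\alpha(l-2-\alpha).
$$
We have
\begin{equation}\label{hardy}
cH=2(l-2-\alpha)>\frac{(l-2)^2}4 .
\end{equation}
Indeed, if $l\le5$, then $l=n$ and $\alpha\le(l-2)/2$, so
$cH\ge l-2>(l-2)^2/4$. If $l=6$, then $cH=8-4/c>4$.

The constant $(l-2)^2/4$ is optimal in Hardy's inequality on
$C_c^\infty(\RR^l\setminus\{0\})$. By \eqref{hardy}, some function $\varphi$ in
this space satisfies $\int|\nabla\varphi|^2<cH\int\varphi^2/r^2$. We multiply it
by a slowly varying cut-off in the other $n-l$ variables and then rescale. This
gives a function $\varphi\in C_c^\infty(\omega\setminus\{r=0\})$ with the same
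property. For $\tau>0$ let $Y=\big(H/(r^2+\tau)\big)^{1/c}$. Then
$$
-\frac{\Delta Y}Y=\frac{Hr^2+\alpha l\tau}{(r^2+\tau)^2}\ge\frac H{r^2+\tau}=Y^c .
$$
As $\tau\to0$, we have $V\to cH/r^2$ uniformly on the support of $\varphi$.
Hence \eqref{Y2} holds for small $\tau$.
\end{proof}

Fix a bounded open set $\omega^*\supset\overline\omega$ on whose closure $Y$ is
smooth and positive and satisfies \eqref{Y1}. Let $Y_-$ and $Y_+$ be the minimum
and the maximum of $Y$ there. We may assume that $\varphi$ is supported in a
smooth connected open set $\omega'\Subset\omega$. By \eqref{Y2}, the minimum of
$\int(|\nabla\Phi|^2-V\Phi^2)\big/\int Y^c\Phi^2$ over
$H_0^1(\omega')\setminus\{0\}$ is negative. Call it $-4\sigma$. A positive
minimizer $\Phi\in C^\infty(\overline{\omega'})$ satisfies
\begin{equation}\label{Phi}
\Delta\Phi+V\Phi=4\sigma Y^c\Phi\ \mbox{ in }\omega',\qquad
\Phi=0\ \mbox{ on }\pa\omega' .
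\end{equation}

\medskip\noindent{\it Step 2: A profile across the section.}
Let $X_0$ and $W$ solve
$$
X_0''=X_0^{1-c},\qquad X_0^cW''+\sigma W=0,\qquad
X_0(0)=W(0)=1,\quad X_0'(0)=W'(0)=0 .
$$
Since $X_0\ge1$ and $0<X_0''\le1$, both functions are defined on $\RR$. They are
even, and $X_0(s)\to\infty$ as $|s|\to\infty$. The function $W$ is strictly
concave as long as it is positive, so it has a first zero $\ell>0$. Put
$$
X(s,z)=\lambda X_0(\lambda^{-c/2}s),\qquad\lambda=1+|z|^2 .
$$
Then $X\ge1$, $\pa_{ss}X=X^{1-c}$, and all the sets $\{X\le M\}$ are compact.
Choose $e>0$ so small that $X(s,z)^c\le2X_0(s)^c$ on the box
$\mathcal B=\{|s|<\ell,\ |z_j|<e\mbox{ for all }j\}$. Thus
\begin{equation}\label{W}
X^cW''\ge-2\sigma W\qquad\mbox{in }\mathcal B .
\end{equation}

Fix $\kappa>0$ such that $2\kappa<a_j-b$ for $1<j\le N-n$. For small $\delta>0$
put $\tilde s=\delta^{-c/2}s$ and $\tilde z=\delta^{-\kappa}z$, and define
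$$
P(x)=\delta\,X(\tilde s,\tilde z)\,Y(y),\qquad
Q=\{x:\ (\tilde s,\tilde z)\in\mathcal B,\ y\in\omega'\},
$$
$$
\phi(x)=W(\tilde s)\,\Phi(y)\prod_j\cos\frac{\pi\tilde z_j}{2e}
\qquad\mbox{for }x\in\overline Q .
$$
The function $\phi$ is smooth on $\overline Q$, positive in $Q$, and zero on
$\pa Q$.

We now fix some constants that do not depend on $\delta$. Let
$M_0=\sup_{\mathcal B}X$, and let $2r_1$ be the distance from
$\{(0,0)\}\times\overline{\omega'}$ to $\pa\Om$. With $k_1,k_2$ from Lemma
\ref{lbounds}, choose first $\Gamma$ and then $M>M_0$ such that
\begin{equation}\label{const}
k_1\Gamma r_1^{2/(1+b)}>M_0Y_+,\qquad MY_->k_2\Gamma .
\end{equation}
Let $D=\{x\in\Om:\ X(\tilde s,\tilde z)<M\}$. On $\overline D\cup\overline Q$ we
have $(s,z)\to0$ uniformly as $\delta\to0$. In view of \eqref{slice}, for small
$\delta$ every point of $\overline D$ has $y\in\omega^*$, so $P$ is smooth and
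positive on $\overline D$. Also $\overline Q\subset D$, and $d\ge r_1$ on
$\overline Q$.

A direct computation on $\overline D$ gives
$$
P^{c-1}\pa_{ss}P=Y^c,\qquad\frac{\Delta_yP}P=\frac{\Delta Y}Y,\qquad
P^{a_j-b-1}\pa_{jj}P=O(\delta^{a_j-b-2\kappa})\quad(1<j\le N-n).
$$
Hence, by \eqref{Y1}, for small $\delta$,
\begin{equation}\label{super}
\LL P=P^{1+b}\Big[Y^c+\frac{\Delta Y}Y+o(1)\Big]<0\qquad\mbox{on }\overline D .
\end{equation}
The linearization of $\LL$ at $P$ is
$$
L\phi=\sum_iP^{a_i}\pa_{ii}\phi+\Big(\sum_ia_iP^{a_i-1}\pa_{ii}P\Big)\phi .
$$
In $Q$ we have $P^c\pa_{ss}\phi=Y^cX^c(W''/W)\phi$ and
$P^{a_j-b}\pa_{jj}\phi=O(\delta^{a_j-b-2\kappa})\phi$ for $1<j\le N-n$. By
\eqref{Phi} and \eqref{W}, for small $\delta$,
\begin{equation}\label{unstable}
L\phi=P^b\phi\Big[Y^cX^c\frac{W''}W+\frac{\Delta\Phi}\Phi+V+o(1)\Big]
\ge\sigma P^bY^c\phi\qquad\mbox{in }Q .
\end{equation}
The terms $o(1)$ in \eqref{super} and \eqref{unstable} are uniform. From now on
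$\delta$ is fixed so that all these properties hold and $\Gamma\delta\le1$.

\medskip\noindent{\it Step 3: Construction of the weight.}
Let $\ep=(\Gamma\delta)^{1+b}$. By Theorem \ref{texist}, problem $(P)$ with the
constant weight $\ep$ has a solution $u_0$, and $u_0\in C^\infty(\Om)$ by
elliptic regularity. Lemma \ref{lbounds} gives
$$
k_1\Gamma\delta\,d^{2/(1+b)}\le u_0\le k_2\Gamma\delta .
$$
At a point of $\pa D$, either $u_0=0$ or $X=M$. So \eqref{const} implies that,
for some $\eta_0>0$,
$$
P>u_0+\eta_0\ \mbox{ on }\pa D,\qquad P<u_0-\eta_0\ \mbox{ on }\overline Q .
$$
In particular, $F=\{x\in\overline D:\ P\le u_0+\eta_0\}$ is a compact subset of
$D$.

We join $u_0$ and $P$ by the usual regularized minimum. Let $\Theta$ be a smooth
convex function with $\Theta(t)=t^+$ for $|t|\ge1$. For $0<\eta<\eta_0$ set
$$
U=u_0-\eta\,\Theta\Big(\frac{u_0-P}\eta\Big)\ \mbox{ in }D,\qquad
U=u_0\ \mbox{ in }\Omb\setminus D .
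$$
Then $U\in C^\infty(\Om)\cap C(\Omb)$, $U=u_0$ outside $F$, and $U=P$ near
$\overline Q$. Consider the set $F_\eta=\{x\in D:\ |u_0-P|\le\eta\}\subset F$.
Near each point of $\Om\setminus F_\eta$, the function $U$ equals $u_0$ or $P$,
so $U>0$ and $\LL U<0$ there. On $F_\eta$, it differs from $u_0$ and from $P$ by
at most $2\eta$. With $\theta=\Theta'((u_0-P)/\eta)\in[0,1]$, convexity gives
$$
\pa_{ii}U\le(1-\theta)\pa_{ii}u_0+\theta\,\pa_{ii}P .
$$
The functions $u_0$ and $P$ are smooth and positive on the fixed compact set
$F$. Hence, for small $\eta$, we have $U>0$ on $F_\eta$ and, by \eqref{super},
$$
\LL U\le(1-\theta)\LL u_0+\theta\,\LL P+O(\eta)<0\qquad\mbox{on }F_\eta .
$$
We fix such an $\eta$ and define $p=-\LL U$. This weight is smooth and positive,
and it equals $\ep$ outside $F$. By construction, $U$ solves $(P)$.

\medskip\noindent{\it Step 4: Two more solutions.}
Extend $\phi$ by zero outside $Q$. Since $U=P$ is bounded away from zero on
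$\overline Q$, Taylor's formula gives, as $t\to0$,
$$
\LL(U+t\phi)+p=tL\phi+O(t^2\phi)\qquad\mbox{uniformly in }Q .
$$
The remainder contains the factor $\phi$ because it is the sum over $i$ of
$$
\big[(U+t\phi)^{a_i}-U^{a_i}\big]t\,\pa_{ii}\phi
+\big[(U+t\phi)^{a_i}-U^{a_i}-a_iU^{a_i-1}t\phi\big]\pa_{ii}U .
$$
By \eqref{unstable}, for a small $t>0$ we have $U-t\phi>0$ in $\Om$ and
$$
\LL(U+t\phi)+p\ge0\ge\LL(U-t\phi)+p\qquad\mbox{in }Q .
$$
A function that touches $U+t\phi$ from above at a point of $\Om\setminus Q$ also
touches the solution $U$ from above at that point. Hence $U+t\phi$ is a
sub-solution in $\Om$, and it vanishes on $\pa\Om$. In the same way, $U-t\phi$
is a super-solution. Theorem \ref{texist} gives solutions $u_\pm$ of $(P)$ with
$$
u_-\le U-t\phi\le U\le U+t\phi\le u_+ .
$$
Since $\phi>0$ in $Q$, the three solutions are distinct.
\end{proof}

\subsection{An application}

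Consider the planar equation \eqref{planar} with any $a,b\ge0$ and zero boundary
values, in a smooth or convex bounded domain. By Corollary \ref{cmain}, the
solution found in \cite{clm} for convex domains, and more generally the one
given by Theorem \ref{texist}, is unique for all weights exactly when
$|a-b|\le1$. The equation
$$
uu_{xx}+u_{yy}+p(x,y)=0,
$$
which has the linear degeneracy of the transonic small disturbance model, lies
on the threshold and always has a unique solution. If $uu_{xx}$ is replaced by
$u^cu_{xx}$ with any $c>1$, uniqueness fails for some smooth positive $p$, even
in a disc.

The same example shows that $(A)$ is sharp for the matrices
$G(t)={\rm diag}(1,t^c)$, $c\ge0$. They satisfy $(A)$ exactly when $c\le1$. For
$c>1$, the functions $u=U+t\phi$ and $v=U$ of Step 4 satisfy in $Q$ all the
other hypotheses of Theorem \ref{tcomp}, with $f(x,s)=p(x)s^{-c}$, and yet $u>v$
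in $Q$.

The weights in Theorem \ref{tmult} are not constant. When $a-b>1$, our results
do not decide uniqueness for the particular weight $p\equiv1$ in domains outside
the classes treated in \cite{hmr,rei}.

\begin{thebibliography}{99}

\bibitem{ag} S. Agmon, {\it Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations}, Mathematical Notes 29, Princeton University
Press, 1982.

\bibitem{ck} S. \v Cani\'c and B. L. Keyfitz, An elliptic problem arising from
the unsteady transonic small disturbance equation, {\it J. Differential
Equations} {\bf 125} (1996), 548--574.

\bibitem{cjm} G. Chmaycem, M. Jazar and R. Monneau, A new contraction family for
porous medium and fast diffusion equations, {\it Arch. Ration. Mech. Anal.}
{\bf 221} (2016), 805--815; arXiv:1406.6588.

\bibitem{clm} Y. S. Choi, A. C. Lazer and P. J. McKenna, On a singular
quasilinear anisotropic elliptic boundary value problem, {\it Trans. Amer. Math.
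Soc.} {\bf 347} (1995), 2633--2641.

\bibitem{cm} Y. S. Choi and P. J. McKenna, A singular quasilinear anisotropic
elliptic boundary value problem. II, {\it Trans. Amer. Math. Soc.} {\bf 350}
(1998), 2925--2937.

\bibitem{cr} F.-C. C\^\i rstea and V. R\u adulescu, On the uniqueness of
solutions to a class of singular anisotropic elliptic boundary value problems,
{\it RGMIA Research Report Collection} {\bf 3} (2000), no. 3.

\bibitem{crt} M. G. Crandall, P. H. Rabinowitz and L. Tartar, On a Dirichlet
problem with a singular nonlinearity, {\it Comm. Partial Differential Equations}
{\bf 2} (1977), 193--222.

\bibitem{dgr} L. Dupaigne, M. Ghergu and V. R\u adulescu, Singular elliptic
problems with convection term in anisotropic media, arXiv:math/0606165.

\bibitem{gt} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

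\bibitem{hmr} S. Hill, K. S. Moore and W. Reichel, Existence and uniqueness
theorems for singular anisotropic quasilinear elliptic boundary value problems,
{\it Proc. Amer. Math. Soc.} {\bf 128} (2000), 1673--1683.

\bibitem{kim} E. H. Kim, Existence results for singular anisotropic elliptic
boundary-value problems, {\it Electron. J. Differential Equations} {\bf 2000}
(2000), no. 17, 1--17.

\bibitem{mey} N. G. Meyers, An example of non-uniqueness in the theory of
quasi-linear elliptic equations of second order, {\it Arch. Rational Mech.
Anal.} {\bf 14} (1963), 177--179.

\bibitem{rei} W. Reichel, Uniqueness for degenerate elliptic equations via
Serrin's sweeping principle, in {\it General Inequalities 7}, Internat. Ser.
Numer. Math. 123, Birkh\"auser, Basel, 1997, 375--387.

\end{thebibliography}

\end{document}
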